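\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\operatorname{R}\!\Gamma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
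\newcommand{\cX}{\mathcal X}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\numberwithin{equation}{section}

\title[The Mori Program and Tilting Objects]{The Mori Program and Tilting Objects on Toric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We construct tilting objects on projective toric Deligne--Mumford stacks by following a run of the Mori program backwards. There is no restriction on the dimension or the weights, and no positivity assumption on the anticanonical class. Divisorial contractions and Mori fibrations preserve tilting bundles. Flips are allowed under an explicit inequality, which bounds how often newly created subvarieties are flipped again and which holds for arbitrarily long nested sequences of flips. The existence of a tilting object on every projective toric stack is not proved here.
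\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

In \cite{BDFKK}, Ballard, Diemer, Favero, Katzarkov, and Kerr used the Mori program to cut the derived category of a toric stack into pieces, one for each wall that a run crosses. They proposed to prove Homological Mirror Symmetry by matching first the pieces and then the $A_\infty$-bimodules that glue them.

In the simplest case the gluing involves no higher products. For $n\geq 2$, the Hirzebruch surface $\mathbb F_n$ and the stack $\PP(1:1:n)$ are separated by a single wall. A tilting bundle of $\mathbb F_n$ is carried across this wall to
\[
\cO\oplus\cO(1)\oplus\cO(n)\oplus\cO(n+1),
\]
and adding the $n-2$ line bundles $\cO(2),\ldots,\cO(n-1)$ produces a tilting bundle of $\PP(1:1:n)$. Both categories are therefore described by ordinary algebras, and one algebra is an idempotent subalgebra of the other.

The generators supplied directly by the Mori program are usually not of this kind. For the blow-up of $\PP^2$ at three infinitely near points, the generator computed in \cite{BDFKK} has extensions of degree one and a nonzero product $m_3$. One may ask whether a better generator always exists:
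\begin{quote}
Does every projective toric Deligne--Mumford stack have a tilting object? Can it be built one wall at a time?
\end{quote}
The first question is a weak form of a conjecture of King \cite{King}, whose original form, with line bundles, is false \cite{HP06,Ef}. In this paper we answer both questions positively under a numerical condition on the run.

Write the run as
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_{s-1}\dashrightarrow X_s=\emptyset,
\]
with wall data $(W_i,\mu_i)$, where $\mu_i\leq 0$. Step $i$ removes a closed substack $Z_i\subset X_{i-1}$ of codimension $q_i$. It inserts a closed substack $Z_i'\subset X_i$, which is a bundle of weighted projective spaces of dimension $q_i-1$ over $W_i$. The last step is a Mori fibration, with $q_s=0$. We call step $i$ \textbf{divisorial} if $q_i=1$, and a \textbf{flip} if $q_i\geq2$.

Every point of $Z_i'$ is removed at a unique later step. Consider the points of $Z_i'$ that are removed at step $j$. If there are any, let $e_{ij}$ be the largest dimension of a fiber of this set over $W_i$. Define the \textbf{depth} of each step by
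\begin{equation}\label{eq: depth}
d_s=0,\qquad d_i=\max_{j>i}\,(d_j+e_{ij}),
\end{equation}
the maximum being taken over those $j$ for which $e_{ij}$ is defined. These numbers can be read off from the fans.

\begin{introtheorem}\label{thm: main}
Let $X$ be a projective toric DM stack with a run of the toric Mori program. For each $i$ with $\mu_i<0$, assume that $W_i$ has a tilting bundle and that
\[
d_i\leq 2q_i .
\]
Then there are tilting objects $T_i\in\dbcoh{X_i}$ and window embeddings $\Phi_i:\dbcoh{X_i}\to\dbcoh{X_{i-1}}$ such that $\Phi_i(T_i)$ is a direct summand of $T_{i-1}$. The tilting object $T_0$ of $X$ is
\begin{enumerate}
\item a coherent sheaf if $d_i\leq q_i$ for all $i$,
\item a torsion-free sheaf if $d_i<q_i$ for all $i<s$,
\item a vector bundle if the run has no flips.
\end{enumerate}
\end{introtheorem}

Call $X$ \textbf{flip-free} if it has dimension zero or, recursively, if it has a run without flips in which every $W_i$ is flip-free. Call a sequence of walls in one GKZ fan \textbf{nested} if the homogeneous coordinates cutting out $Z_{i+1}$ are among those cutting out $Z_i$.

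\begin{introtheorem}\label{thm: classes}
Let $X$ be a projective toric DM stack.
\begin{enumerate}
\item If $X$ is flip-free, it has a tilting bundle.
\item Suppose that $X$ has a run which begins with a nested sequence of walls, of any length, and has no flips afterwards. If every $W_i$ has a tilting bundle, then $X$ has a torsion-free tilting sheaf.
\item Suppose that $\dim X=3$ and that $X$ has a run in which all $q_i\leq2$. If the depth is at most $2$ at each divisorial step and at most $4$ at each flip, then $X$ has a tilting object.
\end{enumerate}
\end{introtheorem}

Part \emph{a)} applies to every $X$ of dimension at most two, and part \emph{b)} to every quotient by a group of dimension two. Neither part bounds the dimension or the Picard rank in general.

These results fall short of a full answer to the questions above. The depth grows when a curve created by one flip is flipped again, and we do not know whether a suitable run always exists, even for smooth threefolds. When flips occur we also do not obtain vector bundles.

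\subsection{Relation with other work}

Kawamata proved that projective toric DM stacks have full exceptional collections \cite{Kaw}. The decompositions behind this theorem were recast in terms of windows by Segal, by Halpern-Leistner, and by Ballard, Favero, and Katzarkov \cite{Seg,HL,BFK}. Proposition~\ref{prop: windows} below is due to these authors. We include a proof because we use the generators explicitly.

Hille and Perling constructed tilting bundles on all smooth projective rational surfaces \cite{HP14}. Borisov and Hua found full strong exceptional collections of line bundles on toric Fano stacks of dimension two or of Picard rank at most two \cite{BH}.

The closest earlier work is that of Bakhtary \cite{Bak}. He proves that the blow-up of a smooth projective variety along a smooth center has a tilting bundle when the variety and the center have one. He also conjectures that every smooth projective rational threefold with $b_3=0$ has a tilting bundle, which would include all toric threefolds. His method is the gluing of silting objects due to Liu, Vit\'oria, and Yang \cite{LVY}, together with two bounds which make the glued object locally free \cite[Theorem 3.1]{Bak}. We use the same gluing. Proposition~\ref{prop: criterion} is a version of his criterion for complexes and for several components at once; other conditions for a glued object to be tilting are in \cite{LVY}. Theorem~\ref{thm: classes}\,\emph{a)} extends the toric case of his theorem to stacks and to arbitrary weights.

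What is new here is Lemma~\ref{lem: detect} as a tool for verifying such bounds at any wall, and its use to carry a tilting object through a sequence of flips.

\subsection{Outline}
Section~\ref{sec: background} treats the gluing of silting objects and fixes notation for the toric Mori program. In Section~\ref{sec: B side} we move a tilting object across one wall, complete it, and prove Theorem~\ref{thm: main}. Section~\ref{sec: A side} records the consequence for the mirror. In Section~\ref{sec: runs} we prove Theorem~\ref{thm: classes} and work through the main example of \cite{BDFKK}.

\section{Background}\label{sec: background}

We work over $\CC$. We write $\Hom^k(E,F)$ for $\Hom(E,F[k])$. In a semi-orthogonal decomposition $\langle\cA_1,\ldots,\cA_r\rangle$ there are no morphisms from right to left. To generate a category means to generate it as a thick subcategory.

\subsection{Silting objects, tilting objects, and gluing}

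Let $\mathcal T$ be an idempotent complete triangulated category in which the spaces $\bigoplus_k\Hom^k(E,F)$ are finite dimensional.

\begin{definition}
A generator $T$ of $\mathcal T$ is \textbf{silting} if $\Hom^k(T,T)=0$ for $k>0$. It is \textbf{tilting} if $\Hom^k(T,T)=0$ for $k\neq0$.
\end{definition}

If $T\in\dbcoh{X}$ is tilting, then $\dbcoh{X}$ is equivalent to the category of perfect complexes over the algebra $\op{End}(T)$ \cite{Kel}.

For an object $T$, let $[T]_+$ be the smallest subcategory that contains $T[k]$ for all $k\geq0$ and is closed under extensions and direct summands. Define $[T]_-$ in the same way with $k\leq0$. If $T$ is silting, then every object $M$ lies in a triangle
\begin{equation}\label{eq: weight}
M'\to M\to M'',\qquad M'[1]\in[T]_-,\quad M''\in[T]_+ .
\end{equation}
This is the co-$t$-structure of $T$; see \cite[Section 2]{AI}.

If $\cC\subset\mathcal T$ is admissible, each object $E$ lies in a unique triangle $M\to E\to L_{\cC}E$ with $M\in\cC$ and $\Hom^\bullet(\cC,L_{\cC}E)=0$. The object $L_{\cC}E$ is the left mutation of $E$.

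\begin{proposition}\label{prop: criterion}
Let $\mathcal T=\langle\cA_1,\ldots,\cA_r\rangle$, and assume that each $\cC_i=\langle\cA_1,\ldots,\cA_i\rangle$ is admissible. Let $E_i$ be a silting object of $\cA_i$. Put
\[
F_i=L_{\cC_{i-1}}E_i,\qquad E=\bigoplus_iE_i,\qquad F=\bigoplus_iF_i .
\]
Then $\mathcal T$ has a silting object $T$, with $E_1$ as a summand, such that
\begin{equation}\label{eq: sandwich}
T\in[F]_+\cap[E]_-,\qquad F\in[T]_+,\qquad E\in[T]_- .
\end{equation}
This object is tilting if and only if $\Hom^k(F,E)=0$ for all $k<0$.
\end{proposition}

\begin{proof}
The construction is that of \cite{LVY}. Start with $E_1=F_1$. Suppose that $T$ is a silting object of $\cC=\cC_{i-1}$ satisfying \eqref{eq: sandwich} for the first $i-1$ components. Take the triangle $M\to E_i\to F_i$, decompose $M$ as in \eqref{eq: weight}, and let $P$ be the cone of $M'\to E_i$. The octahedral axiom gives triangles
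\begin{equation}\label{eq: two triangles}
E_i\to P\to M'[1],\qquad M''\to P\to F_i .
\end{equation}
These show that $T\oplus P$ generates $\cC_i$ and satisfies \eqref{eq: sandwich} for the first $i$ components.

Let $k>0$. Since $\Hom^\bullet(E_i,\cC)=0=\Hom^\bullet(\cC,F_i)$, we have
\[
\Hom^k(P,T)=\Hom^k(M'[1],T)=0,\qquad \Hom^k(T,P)=\Hom^k(T,M'')=0 .
\]
The first vanishing gives $\Hom^k(P,M'')=0$. Moreover,
\[
\Hom^k(P,F_i)=\Hom^k(E_i,F_i)=\Hom^k(E_i,E_i)=0 .
\]
Hence $\Hom^k(P,P)=0$, so $T\oplus P$ is silting. This completes the induction.

If $\Hom^{<0}(F,E)=0$, then $\Hom^{<0}([F]_+,[E]_-)=0$, so $T$ is tilting by \eqref{eq: sandwich}. If $T$ is tilting, then $\Hom^{<0}([T]_+,[T]_-)=0$, so $\Hom^{<0}(F,E)=0$.
\end{proof}

For a perfect complex $F$ and a point $x$, we write $\pd_xF\leq d$ if the derived fiber of $F$ at $x$ has no cohomology in degrees less than $-d$. Equivalently, $F$ is represented near $x$ by a complex of free modules in degrees $\geq-d$. This is also equivalent to $F^\vee\in\D^{\leq d}$ near $x$. On a stack these conditions are tested on a smooth cover. Note that
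\begin{equation}\label{eq: closure}
\begin{aligned}
F\in\D^{\leq0}&\ \Longrightarrow\ [F]_+\subset\D^{\leq0},\\
\pd_xE\leq d&\ \Longrightarrow\ \pd_x\leq d\text{ on }[E]_- .
\end{aligned}
\end{equation}

\subsection{The toric Mori program}\label{sec: mori}

Let a diagonalizable group $G$ act linearly on $V=\op{Spec}S$, where $S$ is a polynomial ring graded by the character group $\widehat G$. Assume that $S^G=\CC$. A \textbf{projective toric DM stack} is a quotient $X=[V^{\op{ss}}(\theta)/G]$ with $\theta$ in the interior of a chamber of the GKZ fan. Generic stabilizers are allowed.

Each $\chi\in\widehat G$ gives a line bundle $\cO(\chi)$. These line bundles generate $\dbcoh{X}$, because finitely generated graded $S$-modules have finite free resolutions. The category $\dbcoh{X}$ has a full exceptional collection \cite{Kaw,BFK,BDFKK}.

Fix a facet $\tau$ of the chamber of $X$. Let $Y$ be the quotient on the other side of $\tau$; it is empty if $\tau$ lies on the boundary of the fan. Let $\lambda$ be the primitive one-parameter subgroup that vanishes on $\tau$ and is positive on the chamber of $X$, and put $\wt\chi=\langle\lambda,\chi\rangle$. Sort the coordinates of $V$ by weight:
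\begin{itemize}
\item $x_1,\ldots,x_p$ have weights $a_1,\ldots,a_p>0$,
\item $y_1,\ldots,y_q$ have weights $-b_1,\ldots,-b_q<0$,
\item the remaining coordinates $z_k$ have weight zero.
\end{itemize}
Put $a=\sum a_i$ and $b=\sum b_j$. Choose a general and sufficiently divisible character $\alpha$ in $\tau$, and set
\[
\cX=[V^{\op{ss}}(\alpha)/G],\qquad B=\op{Proj}\bigoplus_{k\geq0}S_{k\alpha},\qquad \pi:\cX\to B .
\]
The scheme $B$ is projective, the functor $\pi_*$ is exact, and $\cO(\alpha)$ is the pullback of an ample line bundle. The two quotients are the open substacks
\[
X=\cX\setminus\{x=0\},\qquad Y=\cX\setminus\{y=0\};
\]
see \cite{BFK}. We write $\pi_Y$ for the restriction of $\pi$ to $Y$.

The \textbf{wall data} of $\tau$ are
\[
W=[(V^\lambda)^{\op{ss}}(\alpha)/(G/\lambda(\Gm))],\qquad \mu=b-a .
\]
The sign of $\mu$ agrees with \cite{BDFKK}. The stack $W$ is again a projective toric DM stack, of dimension $\dim X+1-p-q$. Set
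\[
Z=X\cap\{y=0\},\qquad Z'=Y\cap\{x=0\}.
\]
Then $X\setminus Z=Y\setminus Z'$, and $Z$ has codimension $q$. The stack $Z'$ is a weighted projective bundle over $W$ with fiber coordinates $y_1,\ldots,y_q$.

The stack $\cX$ is covered by the charts $[\op{Spec}S[1/m]/G]$, where $m$ is a monomial whose degree is a positive multiple of $\alpha$. These are the preimages of affine open subsets of $B$. As $m$ has weight zero, there are two cases. Either $m$ involves only the $z_k$, and we call the chart \textbf{central}, or $m$ is divisible by some $x_i$ and by some $y_j$.

\begin{lemma}\label{lem: fibers}
For $u\in\pi(Z)$, the set $\pi_Y^{-1}(u)$ is a fiber of $Z'\to W$.
\end{lemma}

\begin{proof}
The point $u$ lies under a central chart. Since $\alpha$ is general, the degrees of the variables dividing $m$ span the hyperplane of $\tau$. So for all $i$ and $j$, some power of $x_i^{b_j}y_j^{a_i}$ is a unit times an invariant function on the chart. These functions vanish at $u$. Hence $x=0$ on $\pi_Y^{-1}(u)$. The invariant functions on $\{x=0\}$ are the invariant functions of $z$, which gives the claim.
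\end{proof}

\begin{definition}
A \textbf{run of the toric Mori program} is a sequence $X=X_0,X_1,\ldots,X_s=\emptyset$ in which each pair $(X_{i-1},X_i)$ is a pair $(X,Y)$ as above with $\mu\leq0$.
\end{definition}

The presentation as a quotient may change from one step to the next. So this notion includes both the paths in a GKZ fan used in \cite{BDFKK} and the usual toric minimal model program used in \cite{Kaw}. In the latter, one presents each $X_i$ without coordinates that are invertible on it. Then $p\geq2$ at each step, and so
\begin{equation}\label{eq: dimensions}
q_i\leq\dim X-1,\qquad \dim W_i<\dim X .
\end{equation}

A point of $X_i$ outside $Z_{i+1}$ is also a point of $X_{i+1}$. Since $Z_s=X_{s-1}$, each point of $X_i$ reaches $Z_j$ for a unique $j>i$. Let $X_i^{(j)}$ be the set of points that reach $Z_j$. It is locally closed, and it is either empty or of codimension $q_j$. In this notation, the number $e_{ij}$ of \eqref{eq: depth} is the largest dimension of a fiber of
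\[
Z_i'\cap X_i^{(j)}\to W_i .
\]
In particular, $0\leq e_{ij}\leq q_i-1$.

\section{The $B$-side}\label{sec: B side}

Until Section~\ref{sec: induction} we fix one wall, with $b\leq a$, and keep the notation of Section~\ref{sec: mori}.

\subsection{Windows}

For an interval $I\subset\mathbb Z$, let $\cW_I\subset\dbcoh{\cX}$ be the subcategory generated by the $\cO(\chi)$ with $\wt\chi\in I$. Write $\cW_m$ for $\cW_{[0,m)}$.

Let $\iota:\cS=\{y=0\}\to\cX$ be the inclusion. This substack meets only central charts, so there is a projection $\rho:\cS\to W$. For $m\geq b$, choose a character $\chi_m$ of weight $m-b$ and define
\[
\Upsilon_m:\dbcoh{W}\to\dbcoh{\cX},\qquad \Upsilon_m(N)=\iota_*\rho^*N\otimes\cO(\chi_m)[-q].
\]

\begin{proposition}[\cite{Kaw,Seg,HL,BFK}]\label{prop: windows}
\leavevmode
\begin{enumerate}
\item Restriction gives equivalences $\cW_I\cong\dbcoh{X}$ if $|I|=a$, and $\cW_I\cong\dbcoh{Y}$ if $|I|=b$. In the second case,
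\[
\pi_*(F\otimes\cO(-\chi))\cong\op{R}\!\pi_{Y*}(F|_Y\otimes\cO(-\chi))
\]
for all $F\in\cW_I$ and all $\chi$ with $\wt\chi\in I$.
\item For $m\geq b$, the functor $\Upsilon_m$ is fully faithful and
\[
\cW_{m+1}=\langle\cW_m,\Upsilon_m\dbcoh{W}\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On a central chart, the local cohomology of $S[1/m]$ along $\{y=0\}$ is spanned by monomials in which every $y_j$ has a negative exponent. Its weights are therefore at least $b$. On the other charts it vanishes. So $\pi_*\cO(\chi)\cong\op{R}\!\pi_{Y*}\cO(\chi)$ whenever $\wt\chi<b$. This gives the displayed isomorphism in \emph{a)} and the full faithfulness of restriction to $Y$.

The Koszul complex of $y_1,\ldots,y_q$ is exact on $Y$. Its end terms are line bundles whose weights differ by $b$, and all other weights in it lie strictly between these. Hence the line bundles with weights in $I$ generate all line bundles on $Y$. The argument for $X$ is the same.

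For \emph{b)}, note that $\RG(\cS,\cO(\chi))$ is zero if $\wt\chi<0$ and equals $\RG(W,\cO(\chi))$ if $\wt\chi=0$. Let $\eta$ be a character of weight zero. The Koszul resolution presents $\Upsilon_m\cO(\eta)$ as a complex in degrees $0,\ldots,q$. Its term in degree $0$ is a line bundle $\cO(\eta+\chi_m')$ of weight $m$, where $\chi_m'$ does not depend on $\eta$. Its other terms have weights in $[m-b,m)$. Thus there is a map
\begin{equation}\label{eq: koszul}
\Upsilon_m\cO(\eta)\to\cO(\eta+\chi_m')\quad\text{with cone in }\cW_m .
\end{equation}
It follows that $\cW_m$ and the image of $\Upsilon_m$ generate $\cW_{m+1}$.

By duality for $\iota$,
\[
\RHom(\Upsilon_m\cO(\eta),\cO(\chi))=\RG(\cS,\cO(\chi-\eta-\chi_m')).
\]
This vanishes for $\wt\chi<m$, which is the semi-orthogonality. Together with \eqref{eq: koszul} it also gives
\[
\RHom(\Upsilon_m\cO(\eta),\Upsilon_m\cO(\eta'))=\RG(W,\cO(\eta'-\eta)).
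\]
So $\Upsilon_m$ is fully faithful on generators.
\end{proof}

For $|I|=b$, the composite $\dbcoh{Y}\cong\cW_I\to\dbcoh{X}$ is fully faithful. We call it a \textbf{window embedding}.

The cohomological bounds that we need all come from the following observation.

\begin{lemma}\label{lem: detect}
Let $F\in\cW_I$, let $u\in B$, and let $d$ be an integer. Suppose that, for every $\chi$ with $\wt\chi\in I$, the stalk at $u$ of $\pi_*(F\otimes\cO(-\chi))$ lies in $\D^{\leq d}$. Then $F\in\D^{\leq d}$ near $\pi^{-1}(u)$.
\end{lemma}

\begin{proof}
Choose a chart over $u$, and let $R$ be the graded ring obtained from $S[1/m]$ by localizing its invariant subring at $u$. The modules $R(\chi)$ are projective graded $R$-modules. So $F$ becomes a bounded complex whose terms are summands of finite sums of the $R(\chi)$ with $\wt\chi\in I$.

Let $H^k$ be the highest nonzero cohomology module of this complex. The part of the complex above degree $k$ is exact and splits off. Hence $H^k$ is a quotient of a sum of such modules $R(\chi)$. It is therefore nonzero in degree $-\chi$ for some $\chi$ with $\wt\chi\in I$. This graded piece is the stalk at $u$ of the $k$-th cohomology sheaf of $\pi_*(F\otimes\cO(-\chi))$. So $k\leq d$.
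\end{proof}

\subsection{Crossing one wall}

We first move an object from $Y$ to $X$. Projective dimension can increase, but only by the dimension of the part of a fiber along which it was already large.

\begin{proposition}\label{prop: transport}
Let $T\in\D^{\leq0}(\op{coh}Y)$ be a bounded complex. Let $Y$ be a finite union of locally closed sets $Y^{(j)}$, and suppose that $\pd T\leq d_j$ on $Y^{(j)}$. For those $j$ with $Z'\cap Y^{(j)}\neq\emptyset$, let $e_j$ be the largest fiber dimension of $Z'\cap Y^{(j)}\to W$. Put $d=\max_j(d_j+e_j)$.

Then there is a window embedding $\Phi$ such that $\Phi(T)\in\D^{\leq0}$ and $\pd\Phi(T)\leq d$ on $Z$. Away from $Z$, the object $\Phi(T)$ agrees with $T$.
\end{proposition}

\begin{proof}
For a coherent sheaf $N$ on $Y$, we have
\begin{equation}\label{eq: serre}
\op{R}^k\!\pi_{Y*}(N\otimes\cO(-\chi))=0\qquad\text{for }k>0\text{ and }\wt\chi\gg0 .
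\end{equation}
Indeed, on each chart these groups are graded pieces of the local cohomology along $\{y=0\}$ of a finitely generated module. The weights of this local cohomology are bounded below for a free module, and so, by a finite free resolution, for any finitely generated module.

Choose an interval $I$ of length $b$ so far to the right that \eqref{eq: serre} holds for all cohomology sheaves of $T$ and all $\chi$ with $\wt\chi\in I$. Let $\widetilde T\in\cW_I$ be the object that restricts to $T$, and put $\Phi(T)=\widetilde T|_X$. This agrees with $T$ on $X\setminus Z=Y\setminus Z'$. By Proposition~\ref{prop: windows}\,\emph{a)} and Lemma~\ref{lem: detect}, we have $\widetilde T\in\D^{\leq0}$.

The dual $\widetilde T^\vee$ lies in $\cW_{-I}$ and restricts to $T^\vee$. Let $u\in\pi(Z)$ and let $\chi$ be any character. The sheaf $\cH^l(T^\vee)$ is supported on the union of those $Y^{(j)}$ for which $d_j\geq l$. Suppose that
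\[
\op{R}^k\!\pi_{Y*}(\cH^l(T^\vee)\otimes\cO(\chi))_u\neq0 .
\]
Higher direct images vanish above the dimension of the fiber of the support; for a DM stack this follows by pushing forward to the coarse space. So the support of $\cH^l(T^\vee)$ meets $\pi_Y^{-1}(u)$ in dimension at least $k$. By Lemma~\ref{lem: fibers}, there is a $j$ with $l\leq d_j$ and $k\leq e_j$. Hence $k+l\leq d$.

Thus the stalk at $u$ of $\op{R}\!\pi_{Y*}(T^\vee\otimes\cO(\chi))$ lies in $\D^{\leq d}$. Proposition~\ref{prop: windows}\,\emph{a)} and Lemma~\ref{lem: detect}, applied to $\cW_{-I}$, show that $\widetilde T^\vee\in\D^{\leq d}$ near $Z$.
\end{proof}

Next we bound the two objects that Proposition~\ref{prop: criterion} attaches to each copy of $\dbcoh{W}$. We identify $\cW_a$ with $\dbcoh{X}$. For $b\leq m\leq a$, the subcategory $\cW_m$ is generated by an exceptional collection, so it is admissible.

\begin{lemma}\label{lem: blocks}
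Let $T_W$ be a vector bundle on $W$, and let $b\leq m<a$. Put $E_m=\Upsilon_m(T_W)$ and $F_m=L_{\cW_m}E_m$. Then, on $X$:
\begin{enumerate}
\item $E_m\in\D^{\geq q}$, and $\pd E_m\leq0$ at every point;
\item $F_m\in\D^{\leq0}$;
\item both objects are supported on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $E_m$ is a vector bundle on a smooth substack of codimension $q$, placed in degree $q$. This gives \emph{a)}.

For \emph{b)}, regard $F_m$ as an object of $\cW_{m+1}$ on $\cX$. Let $\wt\chi\in[0,m]$. We claim that
\begin{equation}\label{eq: claim}
\RHom(\cO(\chi-k\alpha),F_m)\in\D^{\leq0}\qquad\text{for }k\gg0 .
\end{equation}
If $\wt\chi<m$, this complex is zero by the definition of $F_m$. Otherwise write $\chi=\eta+\chi_m'$. Use \eqref{eq: koszul}, and then the fact that the cone of $E_m\to F_m$ lies in $\cW_m$. We get
\begin{align*}
\RHom(\cO(\chi-k\alpha),F_m)&=\RHom(\Upsilon_m\cO(\eta-k\alpha),F_m)\\
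&=\RHom(\Upsilon_m\cO(\eta-k\alpha),E_m)\\
&=\RG(W,T_W\otimes\cO(k\alpha-\eta)).
\end{align*}
Since $\alpha$ is ample on $W$, this proves \eqref{eq: claim}. Since $\cO(\alpha)$ comes from an ample line bundle on $B$, it follows that $\pi_*(F_m\otimes\cO(-\chi))\in\D^{\leq0}$. Now apply Lemma~\ref{lem: detect}.

For \emph{c)}, the left orthogonal ${}^\perp\cW_b$ in $\dbcoh{X}$ is generated by the images of $\Upsilon_b,\ldots,\Upsilon_{a-1}$. So its objects are supported on $Z$. By Serre duality, $\cW_b^\perp={}^\perp\cW_b\otimes\omega_X$, and this category contains $F_m$.
\end{proof}

\begin{proposition}\label{prop: complete}
Assume that $W$ has a tilting bundle. Let $T$ be the image of a tilting object of $Y$ under a window embedding. Suppose that $T\in\D^{\leq0}$ and that $\pd T\leq d$ on $Z$, where $0\leq d\leq2q$.

Then $T$ is a direct summand of a tilting object $T'\in\D^{\leq0}$ of $X$, with $\pd T'\leq d$ on $Z$ and $\pd_xT'=\pd_xT$ for $x\notin Z$.
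\end{proposition}

\begin{proof}
After twisting by a line bundle, we may assume that the window is $\cW_b$. Let $T_W$ be a tilting bundle, and define $E_m$ and $F_m$ as in Lemma~\ref{lem: blocks}. Put $t=\max(0,d-q)$. Since $0\leq d\leq2q$, we have
\[
d-q\leq t\leq q,\qquad 0\leq t\leq d .
\]
Apply Proposition~\ref{prop: criterion} to the decomposition
\[
\dbcoh{X}=\langle\cW_b,\Upsilon_b\dbcoh{W},\ldots,\Upsilon_{a-1}\dbcoh{W}\rangle
\]
and the objects $T,E_b[t],\ldots,E_{a-1}[t]$. Their left mutations are $T,F_b[t],\ldots,F_{a-1}[t]$. Let $T'$ be the resulting silting object. To see that it is tilting, we check that four kinds of morphisms vanish in negative degrees.

First, $\Hom^{<0}(T,T)=0$ by assumption.

Second, $\Hom^{<0}(T,E_m[t])=0$, because $T\in\D^{\leq0}$ and $E_m[t]\in\D^{\geq q-t}\subset\D^{\geq0}$.

Third, $\Hom^{<0}(F_m[t],E_{m'}[t])=0$, because $F_m\in\D^{\leq0}$ and $E_{m'}\in\D^{\geq q}$.

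Fourth, consider $\Hom^{<0}(F_m[t],T)$. A coherent sheaf $N$ supported on $Z$ has $\mathcal Ext^k(N,\cO_X)=0$ for $k<q$. Near $Z$, the object $T$ is a complex of free modules in degrees $\geq-d$. By Lemma~\ref{lem: blocks}\,\emph{b)} and \emph{c)},
\[
\op{R}\!\mathcal Hom(F_m[t],T)\in\D^{\geq t+q-d}\subset\D^{\geq0}.
\]
So these groups vanish as well, and $T'$ is tilting.

The bounds on $T'$ follow from \eqref{eq: sandwich} and \eqref{eq: closure}. Indeed, $T$ and the $F_m[t]$ lie in $\D^{\leq0}$. The objects $E_m[t]$ vanish away from $Z$ and have $\pd\leq t\leq d$ on $Z$.
\end{proof}

\subsection{The toric Mori program and tilting objects}\label{sec: induction}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We construct $T_i$ by descending induction on $i$, in such a way that
\begin{equation}\label{eq: induction}
T_i\in\D^{\leq0},\qquad \pd T_i\leq d_j\ \text{ on }X_i^{(j)}\quad\text{for all }j>i .
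\end{equation}
Start with $T_s=0$. At the last wall we have $q_s=d_s=0$ and $\mu_s<0$. Proposition~\ref{prop: complete} gives a tilting bundle $T_{s-1}$.

Suppose that $T_i$ has been constructed, with $0<i<s$. Apply Proposition~\ref{prop: transport} to the decomposition of $X_i$ into the sets $X_i^{(j)}$. By \eqref{eq: depth}, we obtain $\Phi_i$ such that $\Phi_i(T_i)\in\D^{\leq0}$ and $\pd\Phi_i(T_i)\leq d_i$ on $Z_i=X_{i-1}^{(i)}$. For $j>i$, the set $X_{i-1}^{(j)}$ equals $X_i^{(j)}\setminus Z_i'$, and there $\Phi_i(T_i)$ agrees with $T_i$. So $\Phi_i(T_i)$ satisfies \eqref{eq: induction} on $X_{i-1}$.

If $\mu_i=0$, then $\Phi_i$ is an equivalence, and we put $T_{i-1}=\Phi_i(T_i)$. If $\mu_i<0$, then $d_i\leq2q_i$, and Proposition~\ref{prop: complete} completes $\Phi_i(T_i)$ to a tilting object $T_{i-1}$ with the same bounds. This finishes the induction.

For \emph{a)} and \emph{b)}, we work on a smooth cover of $X$. Let $\cH^{-k}(T_0)$ be the lowest nonzero cohomology sheaf, so $k\geq0$. Let $\xi$ be an associated point of this sheaf, of codimension $c$. The complex $(T_0)_\xi$ has depth $-k$. By the Auslander--Buchsbaum formula, its projective dimension is $c+k$. If $\xi\in X_0^{(j)}$, then
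\[
q_j+k\leq c+k\leq d_j .
\]
Under the hypothesis of \emph{a)}, this forces $k=0$. Under the hypothesis of \emph{b)}, it also forces $j=s$ and hence $c=0$, so $T_0$ is torsion-free.

Finally, if there are no flips, then all $e_{ij}$ are zero and so are all $d_i$. By \eqref{eq: induction}, every derived fiber of $T_0$ is then concentrated in degree zero. This proves \emph{c)}.
\end{proof}

\section{The $A$-side}\label{sec: A side}

\subsection{Generators without higher products}

Let $X$ be a projective toric DM stack of dimension $n$ with trivial generic stabilizer. Let $\mathbb T^n$ be the compact real torus dual to the torus of $X$. Fang, Liu, Treumann, and Zaslow attach to $X$ a conic Lagrangian $\Lambda\subset T^*\mathbb T^n$ \cite{FLTZ}.

Kuwagaki proved that $\dbcoh{X}$ is equivalent to the category of compact objects among the sheaves on $\mathbb T^n$ with singular support in $\Lambda$ \cite{Kuw}. Ganatra, Pardon, and Shende identified the latter with the opposite of the category of perfect modules over the partially wrapped Fukaya category of $(T^*\mathbb T^n,\partial_\infty\Lambda)$ \cite{GPS}. Denote this category of perfect modules by $\op{Fuk}(\Lambda)$.

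\begin{corollary}
If $X$ has a run as in Theorem~\ref{thm: main}, then $\op{Fuk}(\Lambda)$ has a generator whose Floer cohomology is concentrated in degree zero. In a minimal model of its endomorphism algebra, $m_k=0$ for all $k\geq3$.
\end{corollary}

\begin{proof}
Take the image of $T_0$. Being tilting is preserved by equivalences and by passing to the opposite category. The product $m_k$ has degree $2-k$, so it vanishes for $k\geq3$.
\end{proof}

We do not claim that this generator is a union of Lefschetz thimbles.

\section{Running the program}\label{sec: runs}

\subsection{General classes}

\begin{proof}[Proof of Theorem~\ref{thm: classes}]
\emph{a)} A projective toric DM stack of dimension zero is the classifying stack of a finite abelian group. The regular representation is a tilting bundle on it. The general case follows from Theorem~\ref{thm: main}\,\emph{c)} by induction on the dimension.

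\emph{b)} Let the nested walls be those numbered $1,\ldots,k$. For $j>k$ we have $d_j=0$, since no flips follow. We show by descending induction that $d_i\leq q_i-1$ whenever $i\leq k$ and $i<s$.

For $j>k$ we have $d_j+e_{ij}=e_{ij}\leq q_i-1$. Now let $i<j\leq k$. A fiber of $Z_i'\to W_i$ is a weighted projective space with $q_i$ homogeneous coordinates. Since the walls are nested, $q_j$ of these coordinates vanish on $X_i^{(j)}$. Hence $e_{ij}\leq q_i-1-q_j$. As $d_j\leq q_j$ by induction, we again have $d_j+e_{ij}\leq q_i-1$.

Thus $d_i<q_i$ for all $i<s$, and Theorem~\ref{thm: main}\,\emph{b)} applies.

\emph{c)} By \eqref{eq: dimensions} and induction, every stack of dimension at most two is flip-free. So every $W_i$ has a tilting bundle by \emph{a)}. The hypothesis says exactly that $d_i\leq2q_i$.
\end{proof}

\begin{remark}
Suppose that $G$ has dimension two. Then the walls are rays in a strictly convex plane cone. Crossing them in the direction away from $-K_X$ gives a run. This run is nested, because the coordinates cutting out $Z_i$ are those whose degrees lie beyond the $i$-th ray. Each $W_i$ is a quotient by a group of dimension one, so it is flip-free. Hence Theorem~\ref{thm: classes}\,\emph{b)} applies.
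\end{remark}

\begin{remark}
We always have $d_i\leq\sum_{i\leq j<s}(q_j-1)$. So Theorem~\ref{thm: classes}\,\emph{c)} applies to any run with at most two flips, however many divisorial steps it has. This bound is usually far from sharp, since flips with disjoint loci do not add to one another's depth.

The hypothesis fails if a divisorial contraction has a curve as its center, this curve is flipped, the new curve is flipped later on, and the curve so obtained is flipped once more. Our method says nothing about such runs.
\end{remark}

\subsection{An example}

Let $X$ be the toric surface with rays
\[
(-1,-1),\ (1,0),\ (0,1),\ (1,1),\ (1,2),\ (2,1)
\]
and corresponding divisors $D_0,\ldots,D_5$. Let $X'$ be the stack obtained by omitting the ray $(1,1)$. The run studied in \cite{BDFKK} passes from $X'$ to $X$, contracts $D_5$, $D_4$, and $D_3$ in turn, and ends with $\PP^2\to\op{pt}$. We follow it backwards.

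Consider the blow-up $f$ of a point $u$ on a surface with a tilting bundle $T$. Here $a=2$ and $b=q=1$. The window embedding for $\cW_1$ is the derived pullback $f^*$. The new object is $\cO_Z[-1]$, and its projection to the window is $f^*\cO_u[-1]$.

Choose a map $T^0\to\cO_u$, with $T^0$ a sum of summands of $T$, through which every map $T\to\cO_u$ factors. In \eqref{eq: weight} we may then take $M'=f^*T^0[-1]$. So the summand added in Proposition~\ref{prop: complete} is
\[
\ker(f^*T^0\to\cO_Z),
\]
as in \cite{Bak}.

Start with $\cO\oplus\cO(H)\oplus\cO(2H)$ on $\PP^2$, where $H$ is a line. Write $C=D_3+D_4+D_5$ for the total transform of the first exceptional curve. The first blow-up adds $\cO(2H-C)$. For each of the next two we may take $T^0=\cO(2H)\oplus\cO(2H-C)$. This adds the rank two bundles
\[
P_j=\ker\big(\cO(2H)\oplus\cO(2H-C)\to\cO_{D_j}\big),\qquad j=4,5,
\]
where both components of the map are surjective. We obtain the tilting bundle
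\[
T=\cO\oplus\cO(H)\oplus\cO(2H)\oplus\cO(2H-C)\oplus P_4\oplus P_5
\]
on $X$. Unlike the generator used in \cite{BDFKK}, it has no product $m_3$.

It remains to cross the wall between $X$ and $X'$. Here the coordinate of $D_3$ has weight $3$, and the coordinates of $D_4$ and $D_5$ have weight $-1$. So $q=2$, $\mu=-1$, and $Z'=D_3$. The depth of this wall is $1$, and Theorem~\ref{thm: main} gives a torsion-free tilting sheaf on $X'$.

In this case a well-placed window does better. The bundles $\cO$, $\cO(H)$, $\cO(2H)$, $P_4$, and $P_5$ are trivial on $D_3\cong\PP^1$, while $\cO(2H-C)$ has degree one on it. Choose the window whose line bundles have degree $0$ or $1$ on $D_3$. For $\cO(\chi)$ in this window, all summands of $T\otimes\cO(-\chi)$ and of its dual have degree at least $-1$ on $D_3$. Since the conormal bundle of $D_3$ is ample, these bundles have no higher direct images under the contraction of $D_3$.

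By Lemma~\ref{lem: detect}, applied to the lift of $T$ and to its dual, $\Phi(T)$ is a vector bundle. Proposition~\ref{prop: complete} with $d=0$ then completes it to a tilting bundle on $X'$. So the whole run is described by one finite-dimensional algebra and a chain of idempotents, just as for $\mathbb F_n$ and $\PP(1:1:n)$.

\end{document}
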